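# Two running sums suffice: a short proof of the mixed-delay theorem for Wyner's symmetric network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikbakht, Wigger and Shamai showed that, in Wyner's symmetric network with $D$ rounds of cooperation, delay-sensitive data can be sent at its maximum multiplexing gain with no loss in total multiplexing gain. We give a short, self-contained proof of their theorem, covering all three regimes of cooperation rates and the converse. Achievability rests on the fact that a block tridiagonal system can be solved by passing one running sum to the right and one to the left. Both converse inequalities follow from one prediction lemma. The proof also gives more: the required cooperation prelogs, which previously grew linearly in $D$, stay below the number of antennas.

## 1. Setting and results

### The model

We use the model of [1]. There are $K$ transmitter–receiver pairs on a line, with $L$ antennas at each terminal. Receiver $k$ observes

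$$
Y_k=H_{k,k-1}X_{k-1}+H_{kk}X_k+H_{k,k+1}X_{k+1}+Z_k. \tag{1}
$$

The coefficients are fixed invertible real $L\times L$ matrices, and the noise is i.i.d. standard Gaussian. Terms with indices out of range are omitted. Over $n$ channel uses, every input satisfies $\|X_k\|^2\le nP$.

Each user has a *fast* message and a *slow* message, all independent and uniform. Communication has three stages.

1. Neighbouring transmitters confer for $D_T$ rounds, using only slow messages.
2. The inputs are sent, and receiver $k$ decodes its fast message from $Y_k$ alone.
3. Neighbouring receivers confer for $D_R$ rounds and then decode their slow messages.

We require $D_T+D_R\le D$. The entropies of the messages on each directed conference link add up to at most $\mu_T\frac n2\log P$ between transmitters, and at most $\mu_R\frac n2\log P$ between receivers. The numbers $\mu_T,\mu_R$ are the *cooperation prelogs*.

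Take a pair of per-user average fast and slow rates achievable with vanishing error probability. Divide it by $\frac12\log P$, and let $P\to\infty$ and then $K\to\infty$. The closure of the set of limit pairs $(S^F,S^S)$ is the multiplexing-gain region $\mathcal S^\star$.

Two things are used implicitly in [1], and we state them explicitly.

First, one may time-share codes with different splits $(D_T,D_R)$, including $(0,D)$ and $(D,0)$. We need this only for part (ii) of the theorem, and our converse allows it.

Second, achievability requires the following generic condition.

> **(N)** The channel matrix of any $D+1$ consecutive users is invertible.

It is used in [1] when every user in a subnet of $D+1$ users is given multiplexing gain $L$. The theorem is false without it (Section 5).

### The theorem

Put

$$
a=\frac{LD}{2(D+2)},\qquad b=\frac{L(D-1)}{D+2},\qquad \sigma=\frac L2+a=\frac{L(D+1)}{D+2}.
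$$

For $D\ge2$ we have $a\le b<2a<L$.

**Theorem.** *Let $D\ge2$ be even and assume (N). Let $\alpha\in[0,1]$ satisfy*

$$
\min(\mu_T,\mu_R)\ge\alpha a,\qquad \max(\mu_T,\mu_R)\ge\alpha b. \tag{2}
$$

*(i) The region $\mathcal S^\star$ contains the convex hull of*

$$
(0,0),\quad (0,\tfrac L2+\alpha a),\quad (\tfrac L2,\alpha a),\quad (\tfrac L2,0).
$$

*(ii) If also $\max(\mu_T,\mu_R)\ge2a$, then $\mathcal S^\star$ contains the convex hull of*

$$
(0,0),\quad (0,\sigma),\quad (\tfrac{\alpha L}2,\sigma-\tfrac{\alpha L}2),\quad (\tfrac L2,\alpha a),\quad (\tfrac L2,0).
$$

*(iii) For all prelogs, and even without (N), every point of $\mathcal S^\star$ satisfies*

$$
S^F\le L/2,\qquad S^F+S^S\le\sigma. \tag{3}
$$

Thus $\mathcal S^\star$ equals the trapezoid (3) whenever (2) holds with $\alpha=1$. Under the hypothesis of (ii), it agrees with the trapezoid for $S^F\le\alpha L/2$.

### Previous work and what is new

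The best previous result is that of Nikbakht, Wigger and Shamai [1, Theorem 1, Proposition 1, Corollaries 1 and 2]. It gives the same regions, with thresholds of about $LD/8$ in place of $b$, and $LD/4$ in place of $2a$. Section 5 deduces it from the theorem above. The separate inner bounds for hexagonal networks in [1] are not treated here.

The proof in [1] routes data to a master terminal in each subnet. The master decodes or precodes jointly and routes the results back. This is combined with quantization and with decoding and subtracting the fast messages. The prelogs come from sums of hop distances, with cases according to the parity of $D/2$ and corrections for messages counted twice. The converse invokes the multiple-access lemma of [5]. The later papers [2, 3] treat random user activity with unlimited conference rates, and keep the master-terminal scheme. I know of no other proof.

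The present proof is new in three respects.

- **All cooperation is linear and symbol by symbol, up to rounding.** There is no master terminal, no joint decoding and no exchange of decoded messages. One identity serves both transmitters and receivers.
- **Counting the load is immediate.** Each round of the running-sum protocol sends one vector in each direction. As a result, $\mu_T=L/2$ and $\mu_R=L$, or the reverse, give the whole trapezoid for every even $D$.
- **The two outer bounds are one lemma.** It is proved directly from Fano's inequality, without a genie or an auxiliary multiple-access channel.

Several ingredients are borrowed. Periodic silencing, alternating fast and slow users, and precancellation at fast transmitters are as in [1]. The reconstruction pattern in the converse is that of [1, 4]. The structure of the inverse of a block tridiagonal matrix is classical [6, 7], and we reprove what we need. Forward–backward message passing was used for cellular beamforming in [8].

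We use three textbook facts [9]. The first is Fano's inequality. The second is the random-coding theorem: on a memoryless channel $U\to\hat U$, codebooks drawn i.i.d. from the law of $U$ have vanishing mean error probability at every rate below $I(U;\hat U)$. The third is the Gaussian bound for a random vector $W\in\mathbb R^N$:

$$
h(W)\le\frac N2\log\frac{2\pi e\,\mathbb E\|W\|^2}{N}. \tag{4}
$$

## 2. One block without noise

Consider $m=D+1$ consecutive users, numbered $1,\dots,m$, whose outside neighbours are silent. Without noise, $Y=HX$ with $H$ block tridiagonal. Let $G=H^{-1}$, with $L\times L$ blocks $G_{kj}$. In this section, conference links carry vectors in $\mathbb R^L$.

**Lemma 1.** *Suppose node $j$ of the path $1,\dots,m$ holds a vector $v_j$. There is a linear protocol with $D$ rounds after which each node $k$ knows $(Gv)_k$. In each round, one vector moves one step right and one vector moves one step left. One round can be omitted if $v_1=v_m=0$, or if nodes $1$ and $m$ do not need their answers.*

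*Proof.* For $j<k$, the equation $(GH)_{kj}=0$ reads

$$
G_{k,j+1}=-\bigl(G_{k,j-1}H_{j-1,j}+G_{kj}H_{jj}\bigr)H_{j+1,j}^{-1},
$$

with the first term absent for $j=1$. The coefficients do not depend on $k$. By induction, $G_{kj}=G_{k1}A_j$ for $j\le k$, with matrices $A_j$ independent of $k$. Starting from the other end gives $G_{kj}=G_{km}B_j$ for $j\ge k$. Hence

$$
(Gv)_k=G_{k1}\sum_{j<k}A_jv_j+G_{kk}v_k+G_{km}\sum_{j>k}B_jv_j. \tag{5}
$$

Pass the first running sum from node $1$ to node $m$, each node adding its own term. At the same time, pass the second from node $m$ to node $1$. This takes $m-1=D$ rounds, and node $k$ receives exactly the two sums in (5). The first round carries only $A_1v_1$ and $B_mv_m$. The last round serves only nodes $1$ and $m$. ∎

Transmitter $k$ wants to deliver a vector $U_k\in\mathbb R^L$. We use two assignments. In the *all-slow* assignment, every user is slow. In the *mixed* assignment, odd users are fast and even users are slow. Since $m$ is odd, both end users are then fast. Write $j\sim k$ for neighbours within the block.

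**Scheme R (the receivers invert).** Each slow transmitter passes $U_k$ to its fast neighbours. The inputs are

$$
X_k=\begin{cases}U_k,&k\text{ slow},\\[2pt] H_{kk}^{-1}\bigl(U_k-\sum_{j\sim k}H_{kj}U_j\bigr),&k\text{ fast}.\end{cases}
$$

A fast receiver observes $Y_k=U_k$. The receivers then run Lemma 1 with $v=Y$, and a slow receiver obtains $(GY)_k=X_k=U_k$. In the mixed assignment the end nodes need no answer, so $D-1$ rounds suffice for this step.

**Scheme T (the transmitters invert).** The transmitters run Lemma 1 with $v_k=U_k$ for slow $k$ and $v_k=0$ for fast $k$. In the mixed assignment $v_1=v_m=0$, so $D-1$ rounds suffice for this step. The inputs are

$$
X_k=\begin{cases}(Gv)_k,&k\text{ slow},\\[2pt] (Gv)_k+H_{kk}^{-1}U_k,&k\text{ fast}.\end{cases}
$$

Since $HGv=v$, a fast receiver observes $Y_k=U_k$. It passes $Y_k$ to its slow neighbours. A slow receiver then computes

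$$
Y_k-\sum_{j\sim k,\ j\text{ fast}}H_{kj}H_{jj}^{-1}Y_j=U_k.
$$

In both schemes the transmitters confer only about slow data, and fast receivers use only their own outputs. In the mixed assignment, the one-round exchange between the $D/2$ slow users and their neighbours sends $D/2$ vectors in each direction. The totals for the whole block are therefore as follows.

| Scheme | Rounds $(D_T,D_R)$ | Vectors sent in each direction (transmitters, receivers) |
|---|---|---|
| R, mixed | $(1,\ D-1)$ | $(D/2,\ D-1)$ |
| T, mixed | $(D-1,\ 1)$ | $(D-1,\ D/2)$ |
| R, all-slow | $(0,\ D)$ | $(0,\ D)$ |
| T, all-slow | $(D,\ 0)$ | $(D,\ 0)$ |

## 3. Achievability

**Lemma 2.** *Each of these schemes gives codes for the noisy block, with the same rounds, in which every user has multiplexing gain $L$. For large $P$, each conference vector costs entropy at most $\frac L2\log P$ per channel use.*

*Proof.* Let $\rho=\sqrt P/\log P$, and restrict every $U_k$ to the cube $[-\rho,\rho]^L$. Run the scheme in parallel for the $n$ channel uses, rounding every conference vector to a nearest point of $\mathbb Z^L$ before it is sent. Let $\hat U_k$ be the value obtained by receiver $k$.

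By linearity, every computed vector equals its value in Section 2 plus a fixed linear combination of bounded rounding errors and, at the receivers, noise vectors. This has three consequences, with constants independent of $P$ and of the data.

*Power.* We have $\|X_k\|=O(\rho)$ in each channel use. This is at most $\sqrt P$ for large $P$.

*Conference cost.* Each conference vector is integer-valued with second moment $O(\rho^2)$. Its entropy equals the differential entropy of its sum with an independent uniform point of $[0,1]^L$. By (4), this is at most $L\log\rho+O(1)$, which is below $\frac L2\log P$ for large $P$. Subadditivity gives the bound for $n$ channel uses, whatever the codebooks.

*Rate.* We have $\mathbb E\|U_k-\hat U_k\|^2=O(1)$. If the $U_k$ are independent and uniform on the cube, then (4) gives

$$
I(U_k;\hat U_k)\ge h(U_k)-h(U_k-\hat U_k)\ge L\log\rho-O(1)=(L-o(1))\tfrac12\log P.
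$$

Draw all codebooks independently, with i.i.d. symbols uniform on the cube. Averaged over the other users' codebooks, user $k$ sees the memoryless channel $U_k\to\hat U_k$. The random-coding theorem and a union bound give deterministic codebooks that work for all users at once. ∎

**Proof of (i) and (ii).** Divide time into $D+2$ equal slots. In slot $s$, silence the users $k\equiv s\pmod{D+2}$, and also any incomplete block at either end of the line. This leaves $K/(D+2)-O(1)$ isolated blocks of $D+1$ users. Apply Lemma 2 to each block. The conferences for different slots run in parallel.

A given directed link occupies each position within a block in at most one slot. So a scheme that sends $w$ vectors in each direction needs prelog at most $Lw/(D+2)$ on every link. The values $w=D/2,\ D-1,\ D$ give the prelogs $a,\ b,\ 2a$.

A mixed block has $D/2+1$ fast users and $D/2$ slow users. We thus have three modes of operation. The last one simply silences all even users, leaving isolated point-to-point links.

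| Mode | $(S^F,S^S)$ | Prelogs, in either order |
|---|---|---|
| mixed | $(L/2,\ a)$ | $a$ and $b$ |
| all-slow | $(0,\ \sigma)$ | $0$ and $2a$ |
| no cooperation | $(L/2,\ 0)$ | $0$ and $0$ |

Use Scheme R if $\mu_R\ge\mu_T$, and Scheme T otherwise.

For (i), use the mixed mode for a fraction $\alpha$ of the time and no cooperation for the rest. This is allowed by (2) and achieves $(L/2,\alpha a)$. Relabelling fast data as slow gives $(0,L/2+\alpha a)$. Time-sharing with $(L/2,0)$ and $(0,0)$ gives the convex hull.

For (ii), the all-slow mode is allowed and achieves $(0,\sigma)$. Using the mixed mode for a fraction $\alpha$ of the time and the all-slow mode for the rest achieves $(\alpha L/2,\sigma-\alpha L/2)$. The prelogs needed are $\alpha a$ and $\alpha b+(1-\alpha)2a\le2a$. The remaining vertices come from (i). ∎

## 4. The converse

The idea is that if inputs can be recovered locally, then a fixed fraction of the outputs can be predicted from the others.

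**Lemma 3.** *Fix integers $d\ge0$ and $K\ge2d+4$, and let $q=\lfloor K/(2d+4)\rfloor$. Let a uniform message $M$ of rate $R$ be encoded into inputs of (1) that obey the power constraint. Suppose $M$ can be recovered from all the outputs, and each $X_k$ from $(Y_j)_{|j-k|\le d}$, each with error probability at most $\varepsilon_n\to0$. Then*

$$
R\le(K-2q+2)\,\frac L2\log(1+P)+C,
$$

*where $C$ does not depend on $P$.*

*Proof.* Here $X_k,Y_k,Z_k$ denote whole sequences of length $n$. Constants are independent of $n$ and $P$.

Cut the first $q(2d+4)$ users into $q$ intervals of length $2d+4$. Let $E$ consist of the $2q-2$ users adjacent to a cut between two intervals. Let $J$ consist of all other users. We predict $Y_E$ from $Y_J$.

Number the users of one interval $1,\dots,2d+4$. The outputs $Y_2,\dots,Y_{2d+3}$ belong to $Y_J$. By hypothesis, they give estimates $\hat X_{d+2}$ and $\hat X_{d+3}$ of the two central inputs. We may assume that these estimates obey the power constraint, so each has mean-square error at most $4nP\varepsilon_n$.

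Extend the estimates outwards using

$$
Y_j=H_{j,j-1}\hat X_{j-1}+H_{jj}\hat X_j+H_{j,j+1}\hat X_{j+1}.
$$

Solve this for $\hat X_{j+1}$ when $j=d+3,\dots,2d+3$, and for $\hat X_{j-1}$ when $j=d+2,\dots,2$. Subtracting (1) shows that every error $\hat X_j-X_j$ in the interval is a fixed linear combination of the two central errors and the noise. Its mean square is therefore $O(n(1+P\varepsilon_n))$.

Do this in every interval. For $k\in E$, the users $k-1,k,k+1$ all lie in the intervals. So $\hat Y_k=\sum_{|j-k|\le1}H_{kj}\hat X_j$ is a function of $Y_J$, and

$$
\mathbb E\|Y_k-\hat Y_k\|^2=O(n(1+P\varepsilon_n)).
$$

Also, $\mathbb E\|Y_k\|^2=O(n(1+P))$ for every $k$. Fano's inequality and (4) now give

$$
\begin{aligned}
(1-\varepsilon_n)nR-\log2&\le I(M;Y)=h(Y)-h(Z)\\
&\le\sum_{k\in J}h(Y_k)+\sum_{k\in E}h(Y_k-\hat Y_k)-h(Z)\\
&\le\frac{nL}2\Bigl(|J|\log(1+P)+|E|\log(1+P\varepsilon_n)\Bigr)+nC.
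\end{aligned}
$$

Divide by $n$ and let $n\to\infty$. ∎

Letting $P\to\infty$ and then $K\to\infty$, the lemma bounds the per-user multiplexing gain of $M$ by $L(d+1)/(d+2)$.

**Proof of (iii).** Take codes with error probability $\varepsilon_n\to0$.

The input $X_k$ depends only on messages of users within distance $D_T$ of $k$. Each such message is decoded from outputs within a further distance $D_R$. Decoding and re-encoding thus recovers $X_k$ from the outputs within distance $D$. Under time-sharing this holds for each constituent code, and hence for the whole input. Lemma 3, with $d=D$ and $M$ the tuple of all messages, gives $S^F+S^S\le\sigma$.

Next, fix the slow messages at values for which the conditional error probability is at most $\varepsilon_n$. Then $X_k$ is a function of the $k$th fast message, which is decoded from $Y_k$ alone. Lemma 3, with $d=0$ and $M$ the tuple of fast messages, gives $S^F\le L/2$. ∎

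This completes the proof of the theorem.

## 5. Comparison with the original statement

**The result of [1] follows in full.** Its thresholds are $a$ and

$$
b_r=L\,\frac{D+D^2/4-\delta}{2(D+2)},\qquad b_t=\frac{LD}8,\qquad c=\frac{LD}4,
$$

where $\delta=1$ if $D/2$ is odd and $\delta=2$ if $D/2$ is even. Its time-sharing fraction is

$$
\alpha_0=\max\Bigl\{\min\Bigl(\frac{\mu_T}a,\frac{\mu_R}{b_r}\Bigr),\ \min\Bigl(\frac{\mu_T}{b_t},\frac{\mu_R}a\Bigr)\Bigr\}.
$$

This is understood to be capped at $1$, since a larger value would contradict (3). We have

$$
b_r-b=L\,\frac{(D/2-1)^2+1-\delta}{2(D+2)},\qquad
b_t-b=L\,\frac{(D-2)(D-4)}{8(D+2)},\qquad
c-2a=L\,\frac{D(D-2)}{4(D+2)}.
$$

All three differences are nonnegative for even $D\ge2$. Hence $\alpha=\alpha_0$ satisfies (2). The three cases of [1, Theorem 1] are then obtained as follows.

1. The first case has $\alpha_0=1$. It is (i) with $\alpha=1$.
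2. The second has one prelog at least $c$ and the other below $a$. It is (ii) with $\alpha=\alpha_0$.
3. The third has $\mu_R<b_r$ or $\mu_T<b_t$. It is (i) with $\alpha=\alpha_0$.

Proposition 1 of [1] is (iii). Its Corollaries 1 and 2 follow from the two exactness statements after our theorem.

For $D\ge6$ all three differences are positive. For example, take $L=3$ and $D=10$. The thresholds $b_r=4.25$ and $b_t=3.75$ both drop to $2.25$, and $c=7.5$ drops to $2.5$.

**Condition (N) cannot be dropped.** This remark is not used in the proof. Take $L=1$, direct gains $1$, and equal nonzero cross gains. Give each transmitter all messages within distance $t$, and each receiver all outputs within distance $D-t$. Any conferencing code can be simulated in this setting, with $t=D_T$. If the channel matrix of $D+1$ consecutive users is singular, then [4, Theorem 3] bounds the per-user multiplexing gain by $(2D+1)/(2D+3)$, which is less than $\sigma$.

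For instance, take $D=4$ and all gains equal to $1$. The $5\times5$ channel matrix annihilates $(1,-1,0,1,-1)$, so the sum multiplexing gain is at most $9/11<5/6$.
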